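# Connected sum of positive scalar curvature metrics is coherently commutative

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $n\ge5$, the little $n$-discs action by connected sum on the space of positive scalar curvature metrics on $S^n$ extends to an $E_\infty$-structure on the whole space. For $n=4$ it extends to an $E_5$-structure. In particular, the component of the round metric is an infinite loop space for $S^5$ and a five-fold loop space for $S^4$.

## 1. Introduction

Let $\mathcal R^+(M)$ be the space of positive scalar curvature (psc) metrics on $M$. For $n\ge3$, connected sum makes $\mathcal R^+(S^n)$ an $H$-space. Write $\mathcal R^+(S^n)^\times$ for the union of its invertible components.

### Previous results

* Walsh [W] refined connected sum to an $E_n$-structure for $n\ge3$. Hence $\mathcal R^+(S^n)^\times$ and the round component are $n$-fold loop spaces. The first arXiv version of [W] concludes this for the whole space when $n\ge5$, using the assertion that concordance implies isotopy. Later work [ER2, EW] treats that assertion as open, and we do not use it.
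* Ebert and Randal-Williams [ER2, Theorem A] proved that $\mathcal R^+(S^n)^\times$ is an infinite loop space for $n\ge6$. They explicitly do not claim that the whole space is an $E_\infty$-space, or that their structure extends the little discs action.
* Frenck [F] showed for $n\ge6$ that these two structures have the same underlying $H$-space. He also showed that $\mathcal R^+(M)$ is a homotopy commutative $H$-space if $\dim M\ge6$ and $M$ is nullbordant in its tangential $2$-type.

For $n=4,5$, Walsh's theorem is the best previous result I know. The space $\mathcal R^+(S^3)$ is contractible [BK]. For every $n\ge4$ the round component has nontrivial homotopy groups in infinitely many degrees [BER, P, KPT].

### New results

**Theorem A.** For $n\ge5$, the connected sum $E_n$-structure on the whole space $\mathcal R^+(S^n)$ extends to an $E_\infty$-structure.

**Theorem B.** For $n\ge3$, it extends to an $E_{n+1}$-structure.

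"Extends" means that it is equivalent to the underlying $E_n$-space of an $E_\infty$-space, respectively an $E_{n+1}$-space. The recognition principle [M] gives:

**Corollary.** The space $\mathcal R^+(S^n)^\times$ and the round component are infinite loop spaces for $n\ge5$, and five-fold loop spaces for $n=4$. These structures extend the $n$-fold loop structure given by connected sum.

Thus we obtain new deloopings in dimensions four and five. For $n\ge6$, what is new is the inclusion of all components and the compatibility with the little discs action.

The next theorem extends the $E_\infty$-structure of [ER2, Theorem B] to all components and to dimension five, in the sense of existence. It also strengthens Frenck's conclusion from "$H$-space" to "$E_\infty$-space". Right stability is recalled below.

**Theorem C.** Let $U$ be a compact connected manifold of dimension $n\ge5$ with boundary $N$, such that $(U,N)$ is $2$-connected. Suppose $U$ has a right stable psc metric with boundary value $g$. Then $\mathcal R^+(N\times[0,1])_{g,g}$ is equivalent to an $E_\infty$-space whose product is homotopic to concatenation.

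Consequently $\mathcal R^+(M)$ is equivalent to an $E_\infty$-space if $M$ is the double of $U$. The same holds for every closed connected $M$ of dimension at least $6$ that is nullbordant in its tangential $2$-type.

**Scope.** The *connected sum structure* means the strict model defined in §2. It uses cylindrical necks where Walsh uses hemispheres, and I make no point-set comparison of the two models. I do not prove that every component is invertible, or that the resulting spectrum is that of [ER2].

**Sources of the method.** The idea of realising a psc space as the fibre of a forgetful map comes from [ER2]. The indexing category in §5 is that of Madsen–Weiss [MW], whose methods Perlmutter [P] applied to psc metrics. Proposition 5.1 uses parametrised surgery as in [GR]. Section 7 follows the pattern of operads with homological stability [T, BBPTY]. Section 3 uses the mechanism behind Deligne's conjecture [L2, §5.3].

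### Conventions

"Equivalence" means weak homotopy equivalence. Spaces of geometric objects are modelled by simplicial sets of smooth families. A condition imposed near a closed set holds on a neighbourhood that is locally uniform in the parameter.

On a manifold with boundary, metrics are products near the boundary with a fixed boundary value, often omitted from the notation. A psc metric on $U$ is *right stable* [ER1] if gluing it in gives an equivalence
$$\mathcal R^+(V)\to\mathcal R^+(V\cup U)$$
for every compact $V$ having $\partial U$ among its boundary components, with any boundary values on the remaining components.

The *torpedo metric* on $D^k$ is $dr^2+f(r)^2g_{S^{k-1}}$. Here $f$ is a fixed concave function, equal to $\sin r$ near $0$ and to $1$ near the boundary. We use Chernysh's form of the Gromov–Lawson theorem [C]. See [EF] for a proof and [EW, §2.2] for this formulation.

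**(GL)** For $k\ge3$, the torpedo metric on $D^k$ is right stable. So is its product with a round sphere.

## 2. The connected sum structure

Let $n\ge3$ and let $\delta$ be the Euclidean metric. Let $\mathcal D(k)$ be the space of $k$-tuples $c$ of maps $x\mapsto x_i+r_ix$, $r_i>0$, that send $D^n$ to disjoint closed discs in its interior. For $k=1$ we also allow the identity. This is a model for the $E_n$-operad.

Let $\mathcal X(k)$ be the space of pairs $(c,h)$ with $c\in\mathcal D(k)$ and $h$ a psc metric on $\mathbb R^n\setminus\{x_1,\dots,x_k\}$ such that

* $h=|x|^{-2}\delta$ near $\{|x|\ge1\}$;
* $h=|x-x_i|^{-2}\delta$ near the $i$-th closed disc.

These are unit round cylinders, invariant under dilation. Inserting rescaled metrics into the discs therefore makes $\mathcal X$ an operad over $\mathcal D$. Let $\mathcal C\subset\mathcal X$ be the suboperad in which $h$ is conformal to $\delta$. Being rotationally symmetric, the torpedo defines a point $u\in\mathcal C(0)$.

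The space $X=\mathcal X(0)$ is $\mathcal R^+(D^n)$ with round boundary value. By (GL), $X\simeq\mathcal R^+(S^n)$.

A superscript $\circ$ means that the identity operation has been removed. This does not change the homotopy types of $\mathcal D(1)$, $\mathcal C(1)$ or $\mathcal X(1)$: shrink the radius and keep the metric.

**Lemma 2.1.**

1. The map $\mathcal C(k)\to\mathcal D(k)$ is an equivalence.
2. The map $\mathcal X(k)\to\mathcal D(k)\times X$, which records $c$ and inserts $u$ in every disc, is an equivalence.

*Proof.* (1) Put $a=(n-2)/2$. For $v>0$, the metric $v^{2/a}\delta$ is psc exactly when $\sum_j\partial_j^2v<0$.

Let $\widetilde{\mathcal C}(k)\supset\mathcal C(k)$ consist of the pairs $(c,v)$ where $v$ is such a function, equal to $|x-x_i|^{-a}$ near $x_i$ and to $|x|^{-a}$ near infinity. Shrink the radii, and also push the whole picture forward by $x\mapsto\lambda x$ with $\lambda\to0$. This deformation preserves $\mathcal C(k)$ and eventually carries any compact family into it. So $\mathcal C(k)\simeq\widetilde{\mathcal C}(k)$.

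The conditions on $v$ are convex. By partitions of unity, $\widetilde{\mathcal C}(k)\to\mathcal D(k)$ is therefore an equivalence if it has local sections.

Choose a smooth concave nondecreasing $\psi$ with $\psi(r)=r$ for $r\le\frac12$ and $\psi(r)=1$ for $r\ge2$. Put $m(s,t)=t\psi(s/t)$. This function is concave, and its partial derivatives are nonnegative and never both zero. Hence $m$ applied to two positive strictly superharmonic functions gives another.

The function
$$w=\varepsilon\Big((1+|x|^2)^{-a/4}+\sum_i|x-x_i|^{-3a/2}\Big)$$
is strictly superharmonic. Choose disjoint small balls about the $x_i$, and a large ball about $0$ containing them. For small $\varepsilon$ we have $w<\frac12|x-x_i|^{-a}$ on the $i$-th small sphere, and $w<\frac12|x|^{-a}$ on the large sphere.

Replace $w$ by $m(w,|x-x_i|^{-a})$ inside the small balls, and by $m(w,|x|^{-a})$ outside the large ball. The result is smooth and has the required form near each $x_i$ and near infinity. The same formula works for nearby centres, so it gives a local section.

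(2) By isotopy extension, $\mathcal X^\circ(k)\to\mathcal D^\circ(k)$ is locally trivial. Its fibre is the psc space of the complement of the little discs in $D^n$. On fibres our map glues in $k$ torpedoes, so (GL) applies. ∎

By part (1), the $\mathcal C$-algebra $X$ is an $E_n$-space. This is the *connected sum structure*.

## 3. Proof of Theorem B

We exhibit $X$ as an endomorphism object in $E_n$-spaces. In this section we work with $\infty$-categories.

Let $\mathbf V$ be the category of presheaves of spaces on the symmetric monoidal envelope of $\mathcal X$, with Day convolution [L2, §§2.2.4, 4.8.1]. It contains a tautological $\mathcal X$-algebra $A$ with $\operatorname{Map}(A^{\otimes k},A)=\mathcal X(k)$. Through $\mathcal C$, the object $A$ is an $E_n$-algebra, and $\operatorname{Map}(\mathbf 1,A)$ is the $E_n$-space $X$.

The map $\pi:\mathcal X\to\mathcal D$ induces a symmetric monoidal functor $\pi_!$ between the presheaf categories, with lax monoidal right adjoint $\pi^*$. The unit
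$$\eta:A\to A':=\pi^*\pi_!A$$
is a map of $E_n$-algebras, and $\operatorname{Map}(A^{\otimes k},A')=\mathcal D(k)$. In particular $\operatorname{Map}(\mathbf 1,A')\simeq *$.

Call a map $R\to R'$ *$\eta$-trivial* if it is left orthogonal to $\eta$, that is, if
$$\operatorname{Map}(R',A)\to\operatorname{Map}(R,A)\times_{\operatorname{Map}(R,A')}\operatorname{Map}(R',A')$$
is an equivalence. Such maps are closed under colimits in the arrow category. Lemma 2.1(2) says precisely that each unit $\mathbf 1\to A^{\otimes k}$ is $\eta$-trivial.

Let $\mathbf S_n$ and $\mathbf V_n$ be the categories of $E_n$-algebras in spaces and in $\mathbf V$. For $C\in\mathbf S_n$, consider the algebra map
$$j:C\otimes\mathbf 1\to C\otimes A.$$
Its $k$-th tensor power is $C^k\otimes(\mathbf 1\to A^{\otimes k})$, which is $\eta$-trivial.

Let $\mathbb T(R)=\coprod_k\mathcal D(k)\otimes_{\Sigma_k}R^{\otimes k}$ be the free algebra monad. If all tensor powers of a map $f$ are $\eta$-trivial, then so are those of $\mathbb Tf$, since they are colimits of tensor powers of $f$. So every $\mathbb T^qj$ is $\eta$-trivial. The monadic bar resolution expresses $j$ as a colimit of the free algebra maps on the $\mathbb T^qj$. Hence $j$ is left orthogonal to $\eta$ in $\mathbf V_n$ as well.

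The monoidal unit of $\mathbf S_n$ is terminal. So the slice $(\mathbf V_n)_{/A'}$ is left-tensored over $\mathbf S_n$ [L2, §2.2.2], by
$$C\otimes(R\to A')=(C\otimes R\to R\to A').$$
Orthogonality and adjunction give equivalences, natural in $C$,
$$\operatorname{Map}_{(\mathbf V_n)_{/A'}}(C\otimes A,A)\simeq\operatorname{Map}_{(\mathbf V_n)_{/A'}}(C\otimes\mathbf 1,A)\simeq\operatorname{Map}_{\mathbf S_n}(C,X).$$
Thus $X\in\mathbf S_n$ is an endomorphism object of $\eta$. Endomorphism objects are associative algebras [L2, §4.7.1]. By Dunn additivity [L2, Theorem 5.1.2.2], an associative algebra structure on $X\in\mathbf S_n$ is an extension of its $E_n$-structure to an $E_{n+1}$-structure. ∎

## 4. Plugs

From now on $n\ge5$.

Fix a connected finite complex $B$ and a vector bundle $\gamma\to B$ of rank $n+2$. A *$\theta$-structure* on a $d$-manifold $W$ is a bundle map $TW\oplus\mathbb R^{n+2-d}\to\gamma$. Call $W$ *good* if the underlying map $W\to B$ is $2$-connected.

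A *boundary datum* is a closed $(n-1)$-manifold $N$ with a translation-invariant $\theta$-structure on $N\times\mathbb R$. Its reflection is denoted $\bar N$. A $\theta$-manifold with boundary $N$ comes with a germ of a structure-preserving collar $N\times(-\varepsilon,0]$. A cobordism $N\leadsto N'$ has boundary $\bar N\sqcup N'$.

For $1\le p\le n-3$ define the *plugs*
$$P_p^-=S^p\times D^{n-p},\qquad P_p^+=D^{p+1}\times S^{n-p-1}.$$
Each carries the product of a unit round metric and a torpedo metric. These metrics are psc and have the same boundary value. By (GL), all plugs other than $P_1^+$ are right stable.

Regard $D^{p+1}\times D^{n-p}$ as a bordism relative to the boundary from $P_p^-$ to $P_p^+$, and fix a $\theta$-structure on it. This gives the two plugs $\theta$-structures with a common boundary datum $H_p$. Since $B$ is connected, every $\theta$-surgery on a $p$-sphere replaces $P_p^-$ by $P_p^+$, up to a homotopy of structures and a reflection of the handle. A *hole of type $p$* is a boundary component identified with $\bar H_p$.

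Filling a hole with $P_p^-$ attaches cells of dimension at least $3$. Filling it with $P_p^+$ attaches cells of dimension at least $2$. Therefore:

**(G)** Filling a hole preserves goodness. So does removing an embedded $P_p^-$.

**Lemma 4.1.** Let $W$ be a good compact $\theta$-manifold with a hole of type $p$, with any psc boundary values on its other boundary components. Then both gluing maps $\mathcal R^+(W)\to\mathcal R^+(W\cup P_p^\pm)$ are equivalences.

*Proof.* Only $P_1^+$ needs an argument.

*Step 1: two isotopies.* The metric on $S^n=P_p^+\cup P_p^-$ has the form $dt^2+\alpha^2g_{S^p}+\beta^2g_{S^q}$, with $t\in[0,L]$ and $q=n-p-1$. Here $\alpha,\beta$ are concave, $0\le\alpha'\le1$ and $-1\le\beta'\le0$. Its scalar curvature is
$$-2p\frac{\alpha''}{\alpha}-2q\frac{\beta''}{\beta}+p(p-1)\frac{1-\alpha'^2}{\alpha^2}+q(q-1)\frac{1-\beta'^2}{\beta^2}-2pq\frac{\alpha'\beta'}{\alpha\beta}.$$
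Interpolate $(\alpha,\beta)$ linearly with $(\lambda\sin(t/\lambda),\lambda\cos(t/\lambda))$, where $\lambda=2L/\pi$. The smoothness conditions at the endpoints are preserved. All terms stay nonnegative, and the sum of the first two becomes positive. So this metric is psc-isotopic to a round metric.

The same interpolation with one warping function joins the double torpedo on $S^k$ to a round metric. Along it the scalar curvature is nonnegative for $k=2$ and positive for $k\ge3$. Deforming one factor at a time, the doubles of $P_2^-$ and of $P_1^+$ are therefore psc-isotopic metrics on $S^2\times S^{n-2}$.

*Step 2: neutral metrics.* Let $Q$ be a compact connected psc manifold, and let $Q_0$ be the complement of an interior disc. By (GL), the metric on $Q$ determines a component of $\mathcal R^+(Q_0)$. Call $Q$ *neutral* if gluing along the new boundary sphere gives an equivalence
$$\mathcal R^+(V)\to\mathcal R^+(V\cup Q_0)$$
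for every $V$ with a round boundary sphere.

Neutrality is independent of the disc and is invariant under psc isotopy. By two-out-of-three, it is unchanged by attaching or removing a right stable piece.

The double torpedo is neutral by (GL). By Step 1, so is $P_p^+\cup P_p^-$. Removing $P_1^-$ shows that $P_1^+$ is neutral, and removing $P_2^+$ shows that $P_2^-$ is neutral. Since $n\ge5$, the plug $P_2^-$ is right stable, so its double is neutral. By Step 1, the double of $P_1^+$ is neutral.

Both $P_1^+$ and its double are therefore neutral. By two-out-of-three, the lemma holds when $W=V\cup(P_1^+)_0$ and the hole is $\partial P_1^+$.

*Step 3: every good $W$ has this form.* The manifold $M=W\cup P_1^-$ is good. The map from the core circle of $P_1^-$ to $B$ extends over the core of the handle $D^2\times D^{n-1}$. Since $M\to B$ is $2$-connected, this extension lifts, up to homotopy relative to the circle, to a disc in $M$. As $n\ge5$, we may take the disc to be embedded.

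The circle is thus unknotted in a ball. By the choice of disc, the stable framing that it receives from the handle extends over this ball. The standard embedding of $P_1^-$ in the ball $P_1^-\cup(P_1^+)_0$ has the same property. Since $\pi_1SO(n-1)\to\pi_1SO$ is injective, the two normal framings are homotopic once the ball is suitably oriented. Uniqueness of tubular neighbourhoods gives $W\cong V\cup(P_1^+)_0$, compatibly with the parametrisation of the hole. ∎

## 5. Moduli spaces with surgeries

For a boundary datum $N$, define a category as follows.

* An object is a compact **connected** $\theta$-manifold of dimension $n$ whose boundary consists of $N$ and finitely many holes.
* A morphism $W\to W'$ is a choice of plugs for some of the holes of $W$, together with an isomorphism from the filled manifold to $W'$. The isomorphism must respect $\theta$-structures and boundary identifications.

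Using smooth bundles over $\Delta^r$ in place of single manifolds gives a simplicial category. Both it and its classifying space are denoted $\mathcal O(N)$. Given a psc metric on $N$, define $\mathcal P(N)$ in the same way, using psc $\theta$-manifolds and isometries. Forgetting the metric gives $\mathcal P(N)\to\mathcal O(N)$.

Let $\mathcal K$ be the category of finite sets $T$ over $\{1,\dots,n-3\}$. A morphism $T\to T'$ is a type-preserving injection $T'\to T$ together with a sign for each element outside its image. Recording the holes and applying Thomason's homotopy colimit theorem gives
$$\mathcal O(N)\simeq\operatorname*{hocolim}_{T\in\mathcal K}\mathcal M_T,\qquad\mathcal P(N)\simeq\operatorname*{hocolim}_{T\in\mathcal K}\mathcal M_T^+.$$
Here $\mathcal M_T$ is the usual moduli space of connected $\theta$-manifolds with boundary $N$ and holes labelled by $T$. It is the disjoint union, over diffeomorphism types $W$, of the homotopy orbits of $\operatorname{Diff}_\partial(W)$ on the space of $\theta$-structures. The space $\mathcal M_T^+$ is its psc version. The homotopy fibre of $\mathcal M_T^+\to\mathcal M_T$ over $W$ is $\mathcal R^+(W)$.

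We use two standard facts.

**(H1)** [L1, §6.1.3] Homotopy colimits commute with homotopy fibres over a fixed base. If all naturality squares of a map of diagrams $F\to G$ are homotopy cartesian, then each $F(T)\to G(T)$ is a homotopy pullback of $\operatorname{hocolim}F\to\operatorname{hocolim}G$.

**(H2)** [GR, Theorem 6.2] Let $Y$ be a nonempty space with an open symmetric relation. Suppose that for any finitely many points there is a point related to all of them. Then the semi-simplicial space of tuples of pairwise related points has weakly contractible realisation.

In our uses of (H2), a point of $Y$ is a thickened embedded manifold of dimension $0$ or $1$, possibly with $\theta$-data. The relation is disjointness of cores, and the hypothesis on finite sets holds by general position. Shrinking the normal discs shows that requiring the whole thickenings to be disjoint gives a degreewise equivalent semi-simplicial space.

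**Proposition 5.1.** Suppose some component of $N$ maps $1$-connectedly to $B$. Then every component of $\mathcal O(N)$ contains a good manifold without holes. For every such manifold $W$, the natural map
$$\mathcal R^+(W)\to\operatorname{hofib}_W\big(\mathcal P(N)\to\mathcal O(N)\big)$$
is an equivalence.

*Proof.* For every object $W$, the map $W\to B$ is $1$-connected. As $B$ is finite, attaching finitely many $2$-cells makes it $2$-connected. By surgery below the middle dimension, $\theta$-surgeries on finitely many disjoint circles therefore make $W$ good. Filling the holes then proves the first assertion.

Let $\mathcal F$ be $\mathcal O(N)$ or $\mathcal P(N)$, and let $\mathcal F^g$ be its full subcategory of good objects. By (G), Lemma 4.1 and (H1), the second assertion holds for $\mathcal P(N)^g\to\mathcal O(N)^g$. It remains to show that $\mathcal F^g\to\mathcal F$ is an equivalence.

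*A resolution.* A *system* in an object of $\mathcal F$ is an interior embedding of one or more numbered copies of $P_1^-$, with germs of exterior collars, such that:

* it preserves $\theta$-structures, and also metrics if $\mathcal F=\mathcal P(N)$;
* replacing these copies by $P_1^+$ gives a good manifold.

By (G), filling holes takes systems to systems. Let $\mathcal F_q$ be the category of objects equipped with $q+1$ disjoint systems. Forgetting systems gives a semi-simplicial space with an augmentation $\epsilon:\|\mathcal F_\bullet\|\to\mathcal F$. Let $\mathcal F_\bullet^g$ be the part over $\mathcal F^g$.

First take $\mathcal F=\mathcal O(N)$ and fix $T$. Over $(W,\ell)\in\mathcal M_T$, the homotopy fibre in degree $q$ is the following space. A point consists of $q+1$ disjoint embeddings $e_i$ of unions of copies of $P_1^-$, each with a path from $e_i^*\ell$ to the standard structure, such that surgery on each $e_i$ separately gives a good manifold. This description holds because restriction of $\theta$-structures to the images is a fibration.

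The space of vertices is nonempty by the first paragraph. By (H2), the realisation of these fibres is weakly contractible.

For $\mathcal F=\mathcal P(N)$ the homotopy fibres are the same. Indeed, by (GL), requiring a metric to be standard on the embedded plugs does not change the homotopy type of the psc space.

Taking homotopy colimits over $T$, we conclude that $\epsilon$ and its restriction $\|\mathcal F_\bullet^g\|\to\mathcal F^g$ are equivalences.

*Doing the surgeries.* Let $\Lambda$ be the category $(-1\leftarrow0\to1)$, with classifying space $[-1,1]$. Define a functor
$$\Phi_q:\mathcal F_q\times\Lambda^{q+1}\to\mathcal F$$
as follows. If the $i$-th coordinate is $-1$, leave the $i$-th system in place. If it is $0$, remove that system, leaving holes. If it is $1$, fill these holes with $P_1^+$.

Setting the $i$-th coordinate to $-1$ corresponds to the $i$-th face map. Hence the formula
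$$(x,t,s)\longmapsto\Phi_q\Big(x,\big(2s\,t_i/\max_jt_j-1\big)_{i=0}^q\Big),\qquad t\in\Delta^q,\ s\in[0,1],$$
defines a homotopy $\|\mathcal F_\bullet\|\times[0,1]\to\mathcal F$ starting at $\epsilon$.

At $s=1$ some coordinate equals $1$. By (G), the homotopy therefore ends at a map $\rho$ into $\mathcal F^g$. Also by (G), it keeps $\|\mathcal F_\bullet^g\|$ inside $\mathcal F^g$. So in
$$\|\mathcal F_\bullet^g\|\to\|\mathcal F_\bullet\|\xrightarrow{\rho}\mathcal F^g\to\mathcal F$$
both two-fold composites are equivalences. By two-out-of-six, all three maps are equivalences. ∎

## 6. Capping off boundary components

This section involves no metrics.

**Lemma 6.1.** Let $N,N'$ be connected boundary data that map $1$-connectedly to $B$. Gluing on any connected $\theta$-cobordism $K:N\leadsto N'$ gives an equivalence $K_*:\mathcal O(N)\to\mathcal O(N')$.

*Proof.* Gluing defines a map $\mathcal O(N)\times\mathcal O(\bar N\sqcup N')\to\mathcal O(N')$. So the homotopy class of $K_*$ depends only on the component of $K$ in $\mathcal O(\bar N\sqcup N')$. A cylinder induces an equivalence, since it does so on each $\mathcal M_T$.

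The reversed cobordism $K':N'\leadsto N$ has a $\theta$-structure for which $V=K\times[0,1]$ is a $\theta$-bordism, relative to the boundary, from $K\cup K'$ to the cylinder on $N$ (compare [F, §2]).

By interior $\theta$-surgeries on circles, arrange that $\pi_1V\to\pi_1B$ is an isomorphism. Then $V$ is $1$-connected relative to either end. As $\dim V=n+1\ge6$, handle trading [Wa] removes the handles of index $0$, $1$, $n$ and $n+1$.

A handle of index $p+1$ with $1\le p\le n-3$ replaces $P_p^-$ by $P_p^+$. A handle of index $n-1$, read backwards, replaces $P_1^-$ by $P_1^+$. All the intermediate manifolds are connected. Each replacement is a zigzag of morphisms, and each homotopy of $\theta$-structures is a path. So $K\cup K'$ lies in the component of the cylinder.

Thus $K'_*K_*$ is an equivalence. Apply the same argument to $K'$ and use two-out-of-six. ∎

**Proposition 6.2.** Let $N=N_0\sqcup\dots\sqcup N_k$, with each $N_i$ connected and $N_0\to B$ $1$-connected. For $1\le i\le k$, let $U_i$ be a compact connected $\theta$-manifold with boundary $\bar N_i$. Then gluing in the $U_i$ is an equivalence $\mathcal O(N)\to\mathcal O(N_0)$.

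*Proof.* Assume $k\ge1$. A *tube system* in $W$ consists of $k$ disjoint embeddings $[0,1]\times D^{n-1}\to W$. The $i$-th runs from $N_0$ to $N_i$, is a product in the collars, and otherwise avoids the boundary. We impose no condition on $\theta$-structures.

Let $\mathcal O_q$ be the classifying space of objects of $\mathcal O(N)$ with $q+1$ disjoint tube systems. Since objects are connected, (H1) and (H2) give $\|\mathcal O_\bullet\|\simeq\mathcal O(N)$.

Let $J_q$ be the space of the following data: disjoint embeddings in $N$ of the feet of $q+1$ tube systems, and $\theta$-structures on the abstract tubes extending those induced on the feet. The space $J_0$ is nonempty, because $B$ is connected and a foot can be reflected. By (H2), $\|J_\bullet\|$ is weakly contractible.

Restricting to the tubes and gluing in the $U_i$ define a semi-simplicial map
$$\mathcal O_q\to J_q\times\mathcal O(N_0).\tag{1}$$

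Fix $j\in J_q$. Attaching the tubes to a collar of $N$ gives a $\theta$-cobordism $L_j:N_j\leadsto N$. The manifold $N_j$ is connected. It maps $1$-connectedly to $B$, since it contains $N_0$ minus finitely many discs.

By isotopy extension and uniqueness of collars, the moduli space of manifolds with tubes of type $j$ is equivalent to that of manifolds of the form $W'\cup L_j$. The complement $W'$ is connected, because removing arcs does not disconnect an $n$-manifold. This equivalence is given by gluing on $L_j$, so it commutes with filling holes. By (H1), the homotopy fibre of $\mathcal O_q\to J_q$ over $j$ is therefore $\mathcal O(N_j)$.

On homotopy fibres over $j$, the map (1) glues on the connected cobordism
$$L_j\cup U_1\cup\dots\cup U_k:N_j\leadsto N_0.$$
By Lemma 6.1, (1) is an equivalence for each $q$. Taking realisations proves the proposition. ∎

## 7. Proofs of Theorems A and C

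An *operad without identity* has spaces in all arities $k\ge0$, symmetric group actions and partial compositions $\circ_i$. Adjoining a new isolated identity gives an operad, which we denote by a subscript $+$. This applies in particular to an ordinary operad.

**Lemma 7.1.** Let $\mathcal A$ be an operad with identity $e$. Restriction along $\mathcal A_+\to\mathcal A$ identifies the $\infty$-category of $\mathcal A$-algebras with that of the $\mathcal A_+$-algebras on which $e$ acts by an equivalence.

*Proof.* The left adjoint of restriction is the derived bar construction $LY=B(\mathcal A,\mathcal A_+,Y)$. As a right $\mathcal A_+$-module, $\mathcal A$ is the retract of $\mathcal A_+$ given by the idempotent $e\circ-$.

So the unit $\nu:Y\to LY$ has, on underlying spaces, a section $\sigma$ with $\sigma\nu\simeq e$. If $e$ acts by an equivalence, then $\nu$ is an equivalence. Restriction detects equivalences, so the counit is an equivalence too. ∎

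### The two cases

In both cases we have a good $\theta$-manifold $U$ with a right stable metric, and $N=\partial U$ maps $2$-connectedly to $B$. Write $u$ for $U$ with this structure and metric. We also specify an operad without identity $\mathcal G$, whose operations are psc $\theta$-cobordisms $N^{\sqcup k}\leadsto N$.

*For Theorem A*, take $B=*$, let $U=D^n$ be the torpedo, and put $\mathcal G=\mathcal C^\circ$. The cobordism associated to $(c,h)$ is the complement of the open little discs in $D^n$. It is framed by the coordinate vector fields, rescaled to have unit $h$-length. These framings are translation invariant on the necks and compatible with composition.

*For Theorem C*, take $B=U$ and $\gamma=TU\oplus\mathbb R^2$. Give $U$ the tautological structure, deformed to be translation invariant on a collar. Let $\mathcal G(1)$ consist of the cylinders $N\times[0,t]$ with $t>0$. Let $\mathcal G(0)$ consist of the manifolds $u\cup(N\times[0,t])$ with $t\ge0$. Put $\mathcal G(k)=\varnothing$ for $k\ge2$.

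In both cases $\mathcal G(0)$ is contractible and contains $u$.

Let $\mathcal Y$ be the operad without identity whose points are operations of $\mathcal G$ together with a second psc metric on the underlying cobordism, with the same boundary values. There are evident maps $\mathcal G\to\mathcal Y\to\mathcal G$. We have $\mathcal Y(0)\simeq\mathcal R^+(U)$. In the case of Theorem A, the projection
$$\mathcal Y(0)=\mathcal C(0)\times X\to X\tag{2}$$
is an equivalence of $\mathcal G$-algebras.

### Operads of cobordisms

Put
$$\mathcal O(k)=\mathcal O(N\sqcup\bar N^{\sqcup k}),\qquad\mathcal P(k)=\mathcal P(N\sqcup\bar N^{\sqcup k}).$$
Gluing makes these into operads without identity, with maps $\mathcal G\to\mathcal P\to\mathcal O$.

Gluing is associative only up to canonical isomorphism, so we make the following replacement. In each simplicial degree, take as objects the planar rooted trees with at least one vertex and with numbered leaves. Each vertex is labelled by an object of the matching arity. Take as morphisms those between the glued objects. This gives equivalent categories, and grafting is strictly associative and equivariant.

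Make the same replacement for $\mathcal G$ and $\mathcal Y$, viewed as discrete categories in each simplicial degree. Then all the maps above are strict, and $\mathcal G(0)\to\mathcal P(0)$ realises to the inclusion of a subcomplex.

**Lemma 7.2.** Inserting $u$ in every input gives equivalences $\mathcal O(k)\to\mathcal O(0)$ and $\mathcal P(k)\to\mathcal P(0)$.

*Proof.* The first statement is Proposition 6.2.

Each component of $\mathcal O(k)$ contains a good $W$ without holes. Then $W\cup U^{\sqcup k}$ is good, because $(U,N)$ is $2$-connected. By Proposition 5.1, the map on homotopy fibres over these two points is the gluing map
$$\mathcal R^+(W)\to\mathcal R^+(W\cup U^{\sqcup k}).$$
It is an equivalence by right stability. ∎

### A contractible operad

Put $Z=\mathcal P(0)$ and $Z_0=\mathcal G(0)\subset Z$. Let $\mathcal E(k)$ be the space of pairs consisting of

* an operation $w\in\mathcal P(k)$;
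* a path in $\operatorname{Map}(Z^k,Z)$ from the action of $w$ to a map that carries $Z_0^k$ into $Z_0$.

Composing paths pointwise makes $\mathcal E$ an operad without identity. Constant paths give a factorisation $\mathcal G\to\mathcal E\to\mathcal P$.

The restriction $\operatorname{Map}(Z^k,Z)\to\operatorname{Map}(Z_0^k,Z)$ is a fibration, and $Z_0$ is contractible. Therefore
$$\mathcal E(k)\simeq\mathcal P(k)\times^h_{\operatorname{Map}(Z_0^k,Z)}\operatorname{Map}(Z_0^k,Z_0)\simeq\operatorname{hofib}_u\big(\mathcal P(k)\to\mathcal P(0)\big).$$
By Lemma 7.2, every $\mathcal E(k)$ is weakly contractible.

Form the homotopy pullback
$$\mathcal Q=\mathcal P\times^h_{\mathcal O}\mathcal E.$$
There is a diagonal map $\mathcal E\to\mathcal Q$, so $\mathcal Q(0)$ is an $\mathcal E$-algebra.

The second metric defines a map $\mathcal Y\to\mathcal P$. After forgetting metrics, it agrees with $\mathcal Y\to\mathcal G\to\mathcal E\to\mathcal P$. So we obtain a map $\mathcal Y\to\mathcal Q$ under $\mathcal G$. By Proposition 5.1 for $W=U$,
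$$\mathcal Y(0)\to\mathcal Q(0)\tag{3}$$
is an equivalence of $\mathcal G$-algebras.

A cylinder in $\mathcal G(1)$ acts on $\mathcal Y(0)$ by adding a collar, which is an equivalence. Since $\mathcal E(1)$ is connected, all its elements act on $\mathcal Q(0)$ by equivalences. These equivalences are idempotent up to homotopy, so they are homotopic to the identity.

Let $\mathrm{Com}$ be the commutative operad. The map $\mathcal E_+\to\mathrm{Com}_+$ is an equivalence of $\infty$-operads. By Lemma 7.1, $\mathcal Q(0)$ is the restriction of an $E_\infty$-space $X_\infty$.

### Proof of Theorem A

The map $\mathcal G_+\to\mathcal C_+$ is an equivalence. By (2) and (3), the $\mathcal C$-algebras $X$ and $X_\infty$ become equivalent after restriction to $\mathcal C_+$. By Lemma 7.1, they are equivalent as $\mathcal C$-algebras, that is, as $E_n$-spaces. ∎

### Proof of Theorem C

The space $\mathcal Y(1)$ is the semigroup of psc metrics on the cylinders $N\times[0,t]$ under concatenation. Since these cylinders are good, Proposition 5.1 shows that the multiplicative map $\mathcal Y(1)\to\mathcal Q(1)$ is an equivalence.

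By Lemma 7.2, the map $\mathcal Q(1)\to\mathcal Q(0)$, $b\mapsto b\circ u$, is an equivalence. Hence
$$\mathcal R^+(N\times[0,1])_{g,g}\simeq X_\infty.$$

To identify the product, choose $\mu\in\mathcal E(2)$. As $\mu\circ_2u\in\mathcal E(1)$ acts as the identity up to homotopy, the map $x\mapsto\mu\circ_1x$ is a homotopy inverse of $b\mapsto b\circ u$. So, as maps of $(b,b')$,
$$\mu(b\circ u,\,b'\circ u)=\big(\mu\circ_1(b\circ u)\big)\circ b'\circ u\simeq b\circ b'\circ u.$$
Thus the product is concatenation.

By right stability, gluing $u$ to both ends identifies $\mathcal R^+(N\times[0,1])_{g,g}$ with the psc space of the double of $U$.

Finally, let $M$ be closed and connected, of dimension at least $6$, and nullbordant in its tangential $2$-type. Let $U\subset M$ be the union of the handles of index at most $2$ in a handle decomposition. Then $(U,\partial U)$ is $2$-connected. In dimensions at least $6$, every such $U$ has a right stable metric [ER1, Theorem D].

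The double $\partial(U\times[0,1])$ is nullbordant in the tangential $2$-type of $M$, and its structure map is $2$-connected. Bordant closed manifolds of dimension at least $5$ with $2$-connected structure maps have equivalent psc spaces [EF, Theorem 1.5]. So $\mathcal R^+(M)$ is equivalent to the psc space of this double. ∎

## References

[BBPTY] M. Basterra, I. Bobkova, K. Ponto, U. Tillmann, S. Yeakel, *Infinite loop spaces from operads with homological stability*, Adv. Math. 321 (2017).

[BER] B. Botvinnik, J. Ebert, O. Randal-Williams, *Infinite loop spaces and positive scalar curvature*, Invent. Math. 209 (2017).

[BK] R. Bamler, B. Kleiner, *Ricci flow and contractibility of spaces of metrics*, arXiv:1909.08710.

[C] V. Chernysh, *On the homotopy type of the space $\mathcal R^+(M)$*, arXiv:math/0405235.

[EF] J. Ebert, G. Frenck, *The Gromov–Lawson–Chernysh surgery theorem*, Bol. Soc. Mat. Mex. 27 (2021).

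[ER1] J. Ebert, O. Randal-Williams, *Infinite loop spaces and positive scalar curvature in the presence of a fundamental group*, Geom. Topol. 23 (2019).

[ER2] J. Ebert, O. Randal-Williams, *The positive scalar curvature cobordism category*, Duke Math. J. 171 (2022).

[EW] J. Ebert, M. Wiemeler, *On the homotopy type of the space of metrics of positive scalar curvature*, J. Eur. Math. Soc. 26 (2024).

[F] G. Frenck, *$H$-space structures on spaces of metrics of positive scalar curvature*, arXiv:2004.01033.

[GR] S. Galatius, O. Randal-Williams, *Stable moduli spaces of high-dimensional manifolds*, Acta Math. 212 (2014).

[KPT] S. Kang, J. Park, M. Taniguchi, *Exotic diffeomorphisms and psc metrics on the 4-sphere*, arXiv:2611.37808.

[L1] J. Lurie, *Higher Topos Theory*, Ann. of Math. Studies 170 (2009).

[L2] J. Lurie, *Higher Algebra* (2017).

[M] J. P. May, *The Geometry of Iterated Loop Spaces*, Lecture Notes in Math. 271 (1972).

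[MW] I. Madsen, M. Weiss, *The stable moduli space of Riemann surfaces: Mumford's conjecture*, Ann. of Math. 165 (2007).

[P] N. Perlmutter, *Parametrized Morse theory and positive scalar curvature*, arXiv:1705.02754.

[T] U. Tillmann, *Higher genus surface operad detects infinite loop spaces*, Math. Ann. 317 (2000).

[W] M. Walsh, *$H$-spaces, loop spaces and the space of positive scalar curvature metrics on the sphere*, Geom. Topol. 18 (2014); arXiv:1301.5670.

[Wa] C. T. C. Wall, *Geometrical connectivity I*, J. London Math. Soc. (2) 3 (1971).
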